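\documentclass[11pt, oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\epsilon}
\newcommand{\on}{\operatorname}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\br}{\,\Vert\,}
\newcommand{\step}[1]{\smallskip\noindent{\em #1}}

\begin{document}

\title[Legendrian contact homology and counits]{Invariance of circle-fibered
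Legendrian contact homology by a counit argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blakey, Chanda, Sun and Woodward attached a Chekanov-Eliashberg algebra to
each tame Legendrian in a circle-fibered contact manifold, and showed that its
homology is a Legendrian isotopy invariant. We give a shorter proof. The minima
of a Morse function on the Legendrian are among the generators, and we show that
for this reason any two continuous homomorphisms out of the algebra are
homotopic. Invariance then requires only a map in each direction.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Legendrian contact homology is the part of the symplectic field theory of
Eliashberg-Givental-Hofer \cite{egh} that counts holomorphic disks with one
incoming puncture. It was constructed for knots in $\R^3$ by Chekanov \cite{che}
and in contactizations by Ekholm-Etnyre-Sullivan \cite{ees}. Legendrians in
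circle bundles have been studied by Sabloff \cite{sab}, Dimitroglou
Rizell-Golovko \cite{drg}, Petr \cite{petr} and Bae-Kang-Kim \cite{bkk}. This
paper concerns the Morse-Bott theory of Blakey-Chanda-Sun-Woodward
\cite{I,II,III}, which applies to a Legendrian $\Lambda$ covering an embedded
Lagrangian in the monotone base of a circle bundle $Z$. Their algebra
$CE(\Lambda)$ is generated by the critical points of Morse functions on the
space of Reeb chords and on $\Lambda$ itself. We give a new proof of the main
theorem of \cite{II}.

\begin{theorem}[{\cite[Theorem 1.1]{II}}] \label{thm:main}
For a tame Legendrian $\Lambda \subset Z$, the count of punctured disks in
$\R \times Z$ with boundary on $\R \times \Lambda$ is a differential $\delta$ on
$CE(\Lambda)$. Up to isomorphism of $\Z_2$-graded algebras, the homology
\[ HE(\Lambda) = \on{ker}(\delta)/\on{im}(\delta) \]
does not depend on the almost complex structure, Morse data or perturbations.
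Tame Legendrians that are Legendrian isotopic have isomorphic homology.
\end{theorem}

The isotopy may pass through Legendrians that are not tame. The coefficients
at its two ends are matched as explained in Section \ref{sec:coeff}.

The proof in \cite{II}, the only earlier one known to us, has three stages.
First, cobordisms give chain maps. Second, fiber products of moduli spaces of
quilted disks give chain homotopies between the maps for different choices.
Third, neck stretching gives a composition law, and a Moser argument compares
the composite cobordism with the trivial one. We keep the first stage and
replace the other two by the following statement, whose proof is algebraic
apart from a count of Morse flow trees.

Let $B$ be a $\Z_2$-graded dg algebra, complete with respect to a descending
sequence of two-sided differential ideals. By a {\em homomorphism} we mean an
even unital map of dg algebras over the coefficient ring.

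\begin{theorem} \label{thm:unique}
Let $\Lambda$ be tame. Any two continuous homomorphisms
$\varphi,\psi : CE(\Lambda) \to B$ are homotopic. That is, there is a continuous
odd linear map $K: CE(\Lambda) \to B$ with
\[ \varphi - \psi = \delta K + K \delta, \qquad
K(fg) = K(f)\psi(g) + (-1)^{|f|} \varphi(f) K(g). \]
\end{theorem}

In particular every continuous endomorphism of $CE(\Lambda)$ is homotopic to
the identity. So maps in opposite directions between two of these algebras are
automatically homotopy inverse.

The reason is easiest to see when the Morse function on $\Lambda$ has a single
minimum $\mm$, and $\mm$ is dual to a strict unit. This means that
$\delta \mm = \mm^2$ and that every other generator satisfies
\[ \delta x = \mm x - (-1)^{|x|} x \mm + (\text{words not containing } \mm). \]
Set $K(\mm) = -1$ and $K(x) = 0$ for the other generators. Then
$K\delta x = \varphi(x) - \psi(x)$ for every generator, which proves the
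theorem in this case. For general perturbations the unit exists only up to
homotopy, and a filtration argument corrects $K$.

The underlying fact is classical: inserting the unit contracts the unreduced
bar construction of a unital algebra. See Mac Lane \cite{mac}, and Burke
\cite{burke} for its role in the $A_\infty$ setting. Our weak counit is dual to
the units of Lyubashenko \cite{lyu}. The complex of derivations in Section
\ref{sec:homotopy} is a universal form of the bilinearized complex of
Bourgeois-Chantraine \cite{bc}, and the link between units and homotopies of
augmentations appears in Ng-Rutherford-Shende-Sivek-Zaslow \cite{nrssz}. The
terms $\mm x$ and $x\mm$ already occur in an example in \cite[Section 3.3]{II}.
We have not seen them used to prove invariance.

The disk count in Theorem \ref{thm:main} is defined by the moduli spaces of the
foundational paper \cite{I}. Like \cite{II}, we take their transversality,
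compactness and gluing from there and do not reprove them; the statements we
need are collected in Theorem \ref{thm:found}. From \cite{II} we take only
definitions. We do not treat the further results of \cite{II} on bounding chains
and abelianized complexes; see Remark \ref{rem:scope}.

\section{Treed disks}

In this section we recall the moduli spaces and classify the few configurations
of area zero that the proof uses. Throughout, $p: Z \to Y$ is a circle bundle
over a closed symplectic manifold $(Y,\omega_Y)$. The contact form $\alpha$ is a
connection with $\dd\alpha = p^*\omega_Y$, whose Reeb flow rotates the fibers
with period one.

\subsection{Moduli spaces}

\begin{definition}
Assume that $\omega_Y = \tau_Z \omega_{Y,0}$ and
$c_1(Y) = \tau_Y [\omega_{Y,0}]$, where $\omega_{Y,0}$ is integral,
$\tau_Z \geq 1$ and $\tau_Y \geq 3$. A compact embedded spin Legendrian
$\Lambda \subset Z$ is then called {\em tame} if $\Pi = p(\Lambda)$ is embedded.
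\end{definition}

For tame $\Lambda$ the map $\Lambda \to \Pi$ is a finite covering. Let
$\cR_\theta$ be the space of Reeb chords of length $\theta > 0$, and put
$\cR_0 = \Lambda$. Taking initial points identifies $\cR_\theta$ with a union of
components of $\Lambda$. In any bounded range of $\theta$, only finitely many
$\cR_\theta$ are non-empty. Choose a Morse-Smale pair on each of them.

\begin{definition}
A {\em generator} of {\em action} $a(x) = \theta$ is a critical point
$x \in \cR_\theta$. It is {\em classical} if $\theta = 0$. Each generator has a
degree $|x| \in \Z_2$, which for classical $x$ is the Morse index minus one.
Action and degree extend additively to words $w$ in the generators. We write
$\ell(w)$ for the length of $w$ and $\ell_\bullet(w)$ for its number of classical
letters.
\end{definition}

A {\em treed disk} in $\R \times Z$ consists of punctured holomorphic disks with
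boundary on $\R \times \Lambda$, joined by edges into a rooted planar tree. A
single edge with no disks is allowed. An edge at a puncture is a gradient
trajectory in some $\cR_\theta$. An edge at a boundary point is a trajectory in
$\R \times \Lambda$ of a translation-invariant lift of the gradient field of
$\Lambda$; the lift has positive $\R$-component. The limit along the root edge
is a generator $x$, the {\em input}. The limits along the leaves spell a word
$w$, the {\em output}.

Following Cieliebak-Mohnke \cite{cm}, domains are stabilized by marking their
intersections with a Donaldson hypersurface disjoint from $\Pi$. The cylindrical
almost complex structure, and the flows on compact parts of the edges, are then
perturbed in a coherent, domain-dependent, multivalued way. We call all of these
choices together a {\em datum}.

Let $\M(x;w)_i$ be the part of expected dimension $i$ of the moduli space of
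treed disks modulo translation. Elements $u \in \M(x;w)_0$ are called
{\em rigid}. Each has a multiplicity $\eps(u) \in \Q$, the product of its sign,
the weight of its branch of the perturbation, and a normalization for the
interior markings.

A treed disk $u$ defines a two-chain $[u]$ in $Z$. It is the sum of the disks,
projected to $Z$ and closed up by chords, and the rectangles swept out by chords
along the edges. If $w = x_1 \cdots x_n$, then
\begin{equation} \label{eq:bdry}
\partial [u] = x - x_1 - \dots - x_n \quad \text{modulo chains in } \Lambda.
\end{equation}
The {\em area} of $u$ is the integral of $\dd\alpha$ over $[u]$. In a symplectic
cobordism the same definitions apply, with the symplectic form in place of
$\dd\alpha$; pieces lying in the ends are projected to the boundary.

The following are the results of \cite{I} that we use, in the form in which
\cite[Sections 3.3, 4.2 and 4.6]{II} invokes them. The signs are the usual
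$A_\infty$ gluing signs \cite{sei,cw,kar}, and the cobordism in (b) is a version
of the standard concordance of an isotopy \cite{cha}.

\begin{theorem}[{\cite[Sections 2--4]{I}}] \label{thm:found} \
\begin{enumerate}[\rm (a)]
\item Every tame Legendrian admits regular data. For a regular datum and
$i \le 1$, the spaces $\M(x;w)_i$ are transversally cut out and oriented, and
rigid disks have $|w| = |x| + 1$. Under an area bound, $\M(x;w)_0$ is finite and
$\M(x;w)_1$ compactifies to a weighted one-manifold. Its boundary consists of
pairs of a rigid disk $u$, with input $x$ and output $w'yw''$, and a rigid disk
$u'$ with input $y$, whose output substituted for $y$ gives $w$. Such a pair has
multiplicity $(-1)^{|w'|}\eps(u)\eps(u')$.

\item A Legendrian isotopy between tame Legendrians $\Lambda_-$ and $\Lambda_+$
gives a symplectic form $\omega$ on $X = [0,1] \times Z$ and a Lagrangian
cobordism $L \subset X$ with concave end $\Lambda_-$ and convex end $\Lambda_+$.
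On the boundary $\omega$ restricts to $\kappa_\pm \dd\alpha$, with
$\kappa_\pm > 0$. The pair $(X,L)$ is diffeomorphic to
$[0,1] \times (Z,\Lambda_-)$, compatibly with the isotopy.

Regular data for $\Lambda_\pm$ extend to a regular datum on the cobordism, using
a generic gradient-like extension of the vector fields over $L$. The resulting
spaces $\M_L(x;w)_i$, with input on $\Lambda_+$ and output on $\Lambda_-$, are
transverse, oriented and compact as in {\rm (a)}. Rigid disks have $|w| = |x|$.
The boundary points of $\M_L(x;w)_1$ are of three kinds:
\begin{enumerate}[\rm (i)]
\item a rigid disk for $\Lambda_+$, followed by a rigid disk for $L$ at each of
its outputs, counted with the product of the multiplicities;
\item a rigid disk for $L$ with output $w'yw''$, followed by a rigid disk for
$\Lambda_-$ with input $y$, counted with $-(-1)^{|w'|}$ times the product;
\item a configuration with an edge broken at a zero of the vector field on $L$.
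\end{enumerate}
\end{enumerate}
\end{theorem}

All data below are regular.

\subsection{Disks of area zero}

\begin{lemma} \label{lem:area}
There is a number $\hbar > 0$ such that every treed disk in $\R \times Z$ with
input $x$ and output $w$ has area $a(x) - a(w) \in \hbar \Z_{\ge 0}$.
\end{lemma}

\begin{proof}
The formula for the area is Stokes' theorem applied to \eqref{eq:bdry}. The
rectangles contribute nothing, and each disk projects to a holomorphic disk in
$Y$ bounding $\Pi$, so the area is non-negative. Modulo $\Z$, the area of a disk
in $Y$ is the holonomy angle of $Z$ around its boundary. The holonomy around a
loop in $\Pi$ is a rotation preserving the finitely many points of $\Lambda$ in
a fiber. Its order therefore divides a fixed integer $N$, and we take
$\hbar = 1/N$.
\end{proof}

\begin{lemma} \label{lem:zero}
Let $u$ be a treed disk in $\R \times Z$ with $a(x) = a(w) = \theta$.
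\begin{enumerate}[\rm (a)]
\item The word $w$ is non-empty. If it has one letter, then $u$ is a gradient
trajectory in $\cR_\theta$.
\item If $w$ is $zy$ or $yz$ with $z$ classical, then $u$ is a Morse flow tree.
That is, up to translation it is given by a point $q \in \cR_\theta$ such that
the perturbed flows on the three edges take $q$ backward to $x$, take $q$ forward
to $y$, and take an endpoint of $q$ forward to $z$. The order of $y$ and $z$
determines which endpoint is used.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:area} every component of $u$ projects to a point of $\Pi$.
Hence $u$ misses the Donaldson hypersurface and has no interior markings. By
stability there are no spheres, and every disk meets at least three edges. A
tree containing such a vertex has at least two leaves besides the root, which
proves (a). With exactly two leaves it has exactly one vertex.

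In case (b) the single disk maps to a fiber $\R \times S^1 \cong \C^\times$, with
boundary on rays. If $\theta = 0$ it has no punctures and is constant. If
$\theta > 0$ it is a strip with one marked boundary point. Its argument is a
bounded harmonic function that is constant on each boundary line, and so is
linear. Thus the disk is the trivial strip over a chord $q$, and translation
fixes the height of the marked point. Conversely every $q$ gives such a disk.
Constant disks and trivial strips are regular, so only the three flow
conditions remain.
\end{proof}

\section{The Chekanov-Eliashberg algebra}

In this section we define the differential and show that its action-preserving
part has a counit up to homotopy.

\subsection{Coefficients} \label{sec:coeff}

Let $G$ be a commutative $\Q$-algebra, and let $c$ be a singular two-cocycle on
$(Z,\Lambda)$ with values in the group of units $G^\times$. The {\em weight}
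$c(u)$ of a treed disk is the value of $c$ on $[u]$. It is locally constant on
moduli spaces and multiplicative under breaking. By \eqref{eq:bdry}, changing
$c$ by a coboundary amounts to rescaling the generators, so only the class of
$c$ matters.

In \cite{II} the ring $G$ is the completed group ring of $H_2(Y,\Pi)$, and the
weight of $u$ is the class of $p \circ u$. This is a special case. Indeed, the
relative cycles form a direct summand of $C_2(Y,\Pi)$. Choose a retraction $r$
onto them and let $c(\sigma)$ be the homology class of $r(p_*\sigma)$. Since
$p_*[u]$ is already a relative cycle, $c(u)$ is its class.

A Legendrian isotopy identifies the groups $H^2(Z,\Lambda_\pm;G^\times)$ of its
two ends, and also their spin structures. In Theorem \ref{thm:main} we use any
$G$, and any classes and spin structures that correspond in this way. A
convention of this kind is necessary, because $H_2(Y,\Pi)$ is not carried along
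by the isotopy. Ours allows the completed group ring of either end. It also
covers the comparison made in \cite{II} over the ring of a cobordism, where both
weights are restrictions of one class on $(X,L)$.

\subsection{Chains}

\begin{definition}
The algebra $CE(\Lambda)$ consists of the formal $G$-linear series of words that
have, for every $N$, only finitely many terms with $\ell_\bullet \le N$. The
product is concatenation. It is complete with respect to the ideals $F^N$ of
series all of whose words have $\ell_\bullet \ge N$.
\end{definition}

There are finitely many words with bounded $a$ and bounded $\ell_\bullet$. Hence
every series of words of bounded action lies in $CE(\Lambda)$. Let $V_\theta$ be
the free $G$-module on the generators of action $\theta$, and let
$V = \bigoplus_\theta V_\theta$.

\subsection{The differential and its counit}

For a generator $x$ put
\[ \delta x = \sum_w \ \sum_{u \in \M(x;w)_0} \eps(u)\, c(u)\, w, \]
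and extend $\delta$ by the graded Leibniz rule. This agrees with the count of
disconnected configurations in \cite{II}. Indeed, their components can be
translated independently, so in a rigid one all components but one are trivial.

\begin{proposition} \label{prop:square}
The map $\delta$ is a continuous odd derivation of $CE(\Lambda)$, and
$\delta^2 = 0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:area}, $x$ and $w$ determine the area, so each coefficient is
a finite sum. Also $a(w) \le a(x)$, so $\delta x \in CE(\Lambda)$. If $x$ is
classical, then $w$ is a non-empty classical word by Lemma \ref{lem:zero}.
Therefore $\delta F^N \subset F^N$. The map $\delta^2$ is a derivation. By Theorem
\ref{thm:found}(a), the coefficient of $w$ in $\delta^2 x$ is the weighted count
of boundary points of $\M(x;w)_1$, which is zero.
\end{proof}

By Lemma \ref{lem:zero}, the part of $\delta x$ with action equal to $a(x)$ has no
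constant term. Write it as
\[ dx + \Delta x + (\text{words of length at least three}), \qquad
\Delta x = \sum x' x'', \]
with $d$ linear and $\Delta$ quadratic. Extending $d$ and $\Delta$ as
derivations, we obtain $d^2 = 0$ and $d\Delta + \Delta d = 0$ from
$\delta^2 = 0$.

By Lemma \ref{lem:zero}(a), $(V_\theta,d)$ is a Morse complex of $\cR_\theta$,
with coefficients in a rank one local system that records weights and signs. For
$\theta = 0$ the chains $[u]$ lie in $\Lambda$, and $(V_0,d)$ is the ordinary
Morse complex of $\Lambda$.

\begin{definition}
The {\em counit} $e: V \to G$ is the augmentation of the Morse complex $V_0$,
extended by zero. Thus $e$ is $1$ on each positively oriented local minimum in
$\Lambda$ and $0$ on all other generators. It is odd and satisfies $ed = 0$.
Define chain maps $e_l, e_r : V_\theta \to V_\theta$ by
\[ e_l(x) = \sum e(x')\, x'', \qquad
e_r(x) = \sum (-1)^{|x'|} e(x'')\, x'. \]
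\end{definition}

\begin{lemma} \label{lem:counit}
The maps $e_l$ and $e_r$ are chain homotopy equivalences of $(V_\theta,d)$ for
every $\theta$.
\end{lemma}

\begin{proof}
The two maps are obtained by applying $e$ to the components of $\Delta$ in
$V_0 \otimes V_\theta$ and in $V_\theta \otimes V_0$. These components count the
flow trees of Lemma \ref{lem:zero}(b). As usual in Morse theory, such a count is
independent of the perturbation up to chain homotopy. Namely, along a generic
path of perturbations the trees form a compact one-manifold, whose boundary
consists of the trees for the two ends of the path and the trees with a broken
edge. The same independence follows for a weighted average of perturbations. So
it suffices to compute each map for one convenient perturbation.

Leave the edges to $x$ and $y$ unperturbed, and perturb the edge to $z$
generically. The flow conditions are then transverse, and the relevant endpoint
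of each critical point of $\cR_\theta$ flows to a local minimum. Only trees for
which $z$ is a local minimum contribute, and for these the condition on the third
edge is open. So in a rigid tree $x$ and $y$ have the same Morse index. They lie
on one unperturbed flow line through $q$, and the Morse-Smale condition forces
$x = q = y$. For each $x$ there is exactly one such tree. The resulting map is
diagonal with invertible entries.
\end{proof}

\section{Chain maps and homotopies}

In this section we construct a homomorphism from any isotopy, prove Theorem
\ref{thm:unique}, and deduce invariance.

\subsection{Maps from isotopies}

\begin{proposition} \label{prop:map}
Let $\Lambda_+$ and $\Lambda_-$ be Legendrian isotopic tame Legendrians, with
arbitrary regular data and corresponding coefficients. Then there is a continuous
homomorphism $\varphi: CE(\Lambda_+) \to CE(\Lambda_-)$.
\end{proposition}

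\begin{proof}
Take $(X,L)$ from Theorem \ref{thm:found}(b). The two cocycles have corresponding
classes, so they extend to a cocycle $c$ on $(X,L)$. The vector fields on the
ends of $L$, whose interior is $\R \times \Lambda_-$, have positive
$\R$-component. Interpolating between them gives an extension with the same
property, which therefore has no zeroes. Put
\[ \varphi(x) = \sum_w \ \sum_{u \in \M_L(x;w)_0} \eps(u)\, c(u)\, w, \]
and extend multiplicatively.

We check convergence. The pair $(X,L)$ deformation retracts onto its concave
boundary. The homotopy formula for this retraction gives $\omega = \dd\beta$,
where $\beta$ vanishes on $L$ and equals $\kappa_-\alpha$ on the concave
boundary. By Stokes' theorem, a treed disk with input $x$ and output $w$ has area
\[ \int_x \beta - \kappa_-\, a(w) \ \ge\ 0. \]
So $x$ and $w$ determine the area, and $a(w)$ is bounded in terms of $x$. It
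follows that $\varphi(x) \in CE(\Lambda_-)$. If $x$ is classical then
$\int_x \beta = 0$, so both the area and $a(w)$ vanish and all disks are
constant. Stability then shows that $w$ is non-empty, as in Lemma
\ref{lem:zero}. Hence $\varphi(F^N) \subset F^N$, and $\varphi$ is continuous.

Boundary points of kind (iii) do not occur, since the vector field has no zeroes.
Those of kinds (i) and (ii) count the coefficients of $\varphi\delta x$ and
$-\delta\varphi x$. Thus $\varphi\delta = \delta\varphi$ on generators, and hence
on the whole algebra.
\end{proof}

\subsection{Uniqueness of maps up to homotopy} \label{sec:homotopy}

Write $A = CE(\Lambda)$. Let $P$ be the space of series in symbols $v \br w$,
where $v$ and $w$ are possibly empty words. We require that for every $N$ only
finitely many terms have $\ell_\bullet(vw) \le N$. Treating the bar as an even
letter killed by $\delta$ makes $P$ a dg bimodule over $A$. It is the completion
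of $A \otimes_G A$ with the outer bimodule structure. The next statement is the
universal case of Theorem \ref{thm:unique}.

\begin{proposition} \label{prop:universal}
There is a continuous odd derivation $k : A \to P$ such that
\[ (\delta k + k\delta)(f) = f \br 1 - 1 \br f \qquad \text{for all } f \in A. \]
\end{proposition}

\begin{proof}
We show that the right-hand side is a cycle in an acyclic complex.

\step{Step 1: A complex of derivations.}
Let $\cD$ be the space of linear maps $k: V \to P$ such that, for each generator
$x$, every symbol $v \br w$ in $k(x)$ satisfies
\begin{equation} \label{eq:drop}
a(x) - a(vw) = j\hbar \quad \text{for some } j \in \Z_{\ge 0}.
\end{equation}
A homogeneous $k \in \cD$ extends to $A$ by the rule
\[ k(fg) = k(f)g + (-1)^{|k||f|} f\, k(g). \]
The extension lowers $\ell_\bullet$ by at most one, so it is continuous. The
commutator
\[ Dk = \delta k - (-1)^{|k|} k \delta \]
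is again a derivation. It lies in $\cD$ by Lemma \ref{lem:area}, and $D^2 = 0$.
The map $f \mapsto f \br 1 - 1 \br f$ is an even derivation commuting with
$\delta$, so it is a cycle in $\cD$. It suffices to show that $(\cD,D)$ is
acyclic.

\step{Step 2: The leading terms of $D$.}
Any series of bounded action is allowed in $P$. So $\cD$ is a product of copies
of $G$, indexed by the triples $(x,v,w)$ satisfying \eqref{eq:drop}. Define the
{\em order} of such a triple to be
\[ \ell(v) + 2\ell(w) + 4j \ \in\ \Z_{\ge 0}, \]
and let $D_i$ be the part of $D$ that raises order by $i$.

A term of $\delta$ that lowers action increases $j$ and shortens a word by at
most one letter. It therefore raises the order by at least two. The same is true
of the action-preserving terms of length at least three, and of $\Delta$ when it
adds a letter to the right of the bar. Consequently $D = D_0 + D_1 + \cdots$, where
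for a generator $x$
\begin{align*}
(D_0 k)(x) &= d\,k(x) - (-1)^{|k|} k(dx), \\
(D_1 k)(x) &= \Delta_l\, k(x) - (-1)^{|k|} \sum (-1)^{|k||x'|}\, x'\, k(x'').
\end{align*}
Here $d$ acts as a derivation on all letters, and $\Delta_l$ is the derivation
$\Delta$ acting only on the letters to the left of the bar.

\step{Step 3: Applying the counit next to the bar.}
Define an odd map $\eta : P \to P$ by
\[ \eta(vy \br w) = (-1)^{|v|} e(y)\, v \br w, \qquad \eta(1 \br w) = 0, \]
where $y$ is a generator. Let $\pi : P \to P$ be the projection onto the symbols
with empty left word. For a generator $y$ and $g \in P$ we have
\begin{align}
d\eta + \eta d &= 0, \label{eq:one} \\
(\Delta_l \eta + \eta \Delta_l)(vy \br w) &= v\, e_r(y) \br w, \qquad
(\Delta_l \eta + \eta \Delta_l)(1 \br w) = 0, \label{eq:two} \\
\eta(yg) &= (-1)^{|y|}\, y\, \eta(g) + e(y)\, \pi(g). \label{eq:three}
\end{align}
In \eqref{eq:one} and \eqref{eq:two}, the terms in which $d$ or $\Delta$ acts on
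a letter other than the last one of the left word cancel in pairs, because $e$ is
odd. The remaining term is zero in \eqref{eq:one}, since $ed = 0$, and gives
$e_r$ in \eqref{eq:two}. Equation \eqref{eq:three} follows by considering
separately empty and non-empty left words in $g$.

Define $H : \cD \to \cD$ on generators by $(Hk)(x) = \eta\, k(x)$. The letter that
$\eta$ removes has action zero, so $H$ is an odd operator lowering the order by
exactly one. Equation \eqref{eq:one} gives
\[ D_0 H + H D_0 = 0. \]
Put $T = D_1 H + H D_1$. Its two summands are
\begin{align*}
(D_1 H k)(x) &= \Delta_l \eta\, k(x)
 + (-1)^{|k|} \sum (-1)^{(|k|+1)|x'|}\, x'\, \eta\, k(x''), \\
(H D_1 k)(x) &= \eta \Delta_l\, k(x)
 - (-1)^{|k|} \sum (-1)^{|k||x'|}\, \eta\big(x'\, k(x'')\big).
\end{align*}
Add these and use \eqref{eq:three}. Since $e(x') \neq 0$ only for odd $x'$, we get
\begin{equation} \label{eq:T}
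(Tk)(x) = (\Delta_l \eta + \eta \Delta_l)\, k(x) - \pi\, k(e_l x).
\end{equation}

\step{Step 4: Acyclicity.}
Filter $\cD$ by order. By Step 3, the chain map $S = DH + HD$ preserves the
filtration and induces $T$ on the associated graded complex, whose differential
is $D_0$. Each graded piece is a product of complexes of the form
\[ \on{Hom}\big(V_\theta,\ V_{\theta_1} \otimes \dots \otimes V_{\theta_m} \br
V_{\theta_{m+1}} \otimes \dots \otimes V_{\theta_n}\big). \]
By \eqref{eq:two} and \eqref{eq:T}, the map $T$ preserves each of these. If
$m = 0$, it acts by precomposition with $-e_l$. If $m > 0$, it acts by $e_r$ on
the factor $V_{\theta_m}$. In both cases it is a homotopy equivalence, by Lemma
\ref{lem:counit}.

The cone of $S$ therefore has acyclic graded pieces, and it is the product of
those pieces. Any cycle in it can be written as a boundary one order at a time.
So $S$ induces an isomorphism on the homology of $\cD$. But $S$ is
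null-homotopic by definition, and hence this homology is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Since $\varphi$ and $\psi$ are continuous and $B$ is complete, the formula
$\mu(v \br w) = \varphi(v)\psi(w)$ defines a continuous chain map
$\mu: P \to B$. It satisfies $\mu(fgf') = \varphi(f)\mu(g)\psi(f')$ for
$f,f' \in A$ and $g \in P$. Take $K = \mu \circ k$, with $k$ as in Proposition
\ref{prop:universal}.
\end{proof}

\subsection{Invariance}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The homology is defined by Proposition \ref{prop:square}. Let $\Lambda_0$ and
$\Lambda_1$ be Legendrian isotopic tame Legendrians, each with an arbitrary
regular datum. Proposition \ref{prop:map}, applied to the isotopy and to its
reverse, gives continuous homomorphisms
\[ \varphi : CE(\Lambda_0) \to CE(\Lambda_1), \qquad
\psi : CE(\Lambda_1) \to CE(\Lambda_0). \]
By Theorem \ref{thm:unique}, both $\psi\varphi$ and $\varphi\psi$ are homotopic to
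the identity. Hence $\varphi$ induces an isomorphism of graded algebras
$HE(\Lambda_0) \to HE(\Lambda_1)$. The constant isotopy, with different data at
its two ends, gives independence of the datum.
\end{proof}

The same argument shows exactly what the homology detects over a field.

\begin{corollary}
Suppose that $G$ is a field. If $1$ is a boundary in $CE(\Lambda)/F^1$, then
$HE(\Lambda) = 0$. Otherwise $HE(\Lambda) = G \cdot 1$.
\end{corollary}

\begin{proof}
If $\delta f = 1 - g$ with $f$ odd and $g \in F^1$, then $\delta g = 0$ and
$1 = \delta(f \sum_{n \ge 0} g^n)$, so the homology vanishes. Otherwise choose an
even linear functional $\chi$ on $CE(\Lambda)/F^1$ that kills boundaries and has
$\chi(1) = 1$. Apply the chain map $v \br w \mapsto \chi(w)v$ to Proposition
\ref{prop:universal}. This shows that the identity is chain homotopic to
$f \mapsto \chi(f) \cdot 1$.
\end{proof}

\begin{remark} \label{rem:scope}
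Theorem \ref{thm:unique} also applies to the maps $\varphi(L,b)$ that
\cite[Theorem 1.2]{II} associates to cobordisms with bounding chains. Whenever
two of them are continuous homomorphisms with the same source and target, they
are homotopic as maps of dg algebras in the sense of \cite{ehk}, whatever the
choices and bounding chains. We have not constructed these maps for non-exact
cobordisms, nor shown that bounding chains persist under a change of datum.

Our homotopy need not preserve $F^1$ or descend to the abelianization, as the
formula $K(\mm) = -1$ shows. It therefore does not replace the homotopies of
\cite{II} for the Reeb-only and abelianized complexes, which enter the study of
augmentations in \cite{III}. Those complexes play no part in Theorem
\ref{thm:main}.
\end{remark}

\end{document}
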